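\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\G}{\PSL_2\bC}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\Hb}[1]{\mathrm H_{\mathrm b}^{#1}}
\newcommand{\Cb}[1]{\mathrm C_{\mathrm b}^{#1}}

\title{Fibonacci words and volume classes of dense representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Farre's theorem that the bounded volume class of a dense representation $\rho:G\to\G$ has semi-norm $v_3$, and lies at distance at least $v_3$ from the class of any representation that is discrete or geometrically elementary on a subgroup where $\rho$ is dense. The proof evaluates cocycles on one explicit family of chains, made from Fibonacci words, and needs no structure theory of Kleinian groups. It separates $\rho$ from every representation not conjugate to it, as Farre conjectured, and it also applies to the Borel class of a dense representation into $\PSL_n\bC$.
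\end{abstract}
\maketitle

\section{Introduction}

A geodesic tetrahedron in $\bH^3$ has volume at most $v_3=1.0149\ldots$, the volume of a regular ideal tetrahedron. So when a discrete group $G$ acts on $\bH^3$ through a representation $\rho:G\to\G$, the signed volumes of the tetrahedra spanned by an orbit form a bounded cocycle. Its class $[\rho^*\vol_3]\in\Hb3(G;\bR)$ is the \emph{volume class} of $\rho$, and one would like to know how much of the action it remembers.

Call $\rho$ \emph{dense} if its image is dense, and \emph{geometrically elementary} if its image preserves a point of $\bH^3\cup\partial\bH^3$, a geodesic line, or a geodesic plane. Our purpose is to give a short proof of the following theorem of Farre \cite[Theorem 1.1]{Farre}.

\begin{theorem}[Farre]\label{thm:farre}
Let $G$ be a discrete group and let $\rho:G\to\G$ be dense. Then
\[\|[\rho^*\vol_3]\|_\infty=v_3,\]
so the volume class of $\rho$ is non-zero. Let $\rho_0:G\to\G$ be a second representation, and suppose that on some subgroup $H\le G$ the representation $\rho$ is dense while $\rho_0$ is discrete or geometrically elementary. Then
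\[\|[\rho^*\vol_3]-[\rho_0^*\vol_3]\|_\infty\ge v_3,\]
and the constant $v_3$ cannot be improved.
\end{theorem}

The proof in \cite{Farre} starts from a geometrically infinite hyperbolic handlebody of bounded geometry. Following Soma \cite{Soma:surfaces}, it smears a large regular simplex over the regions between simplicial hyperbolic surfaces that exit the end, and then discretizes. The separation statement uses, in addition, the Tameness Theorem \cite{Agol,CG}, the Covering Theorem \cite{Canary}, Soma's vanishing theorem for geometrically finite groups \cite{Soma:tame}, and the dense free subgroups of Breuillard and Gelander \cite{BG}.

We know of no other proof in the literature. Nakano and Soma \cite{NS} have recently obtained the same separating constant for certain discrete representations of surface groups, again through the theory of ends. Monod and Zhou \cite{MZ} have shown, by averaging against idempotent means, that surjections of groups induce isometric embeddings in bounded cohomology; their paper does not address dense images or the separation of volume classes.

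We use none of these results. Our proof needs only the basic properties of the volume of a tetrahedron and textbook facts about M\"obius transformations. It also shows that the subgroup $H$ is unnecessary. The following statement was conjectured for $G=F_2$ in \cite[Section 6.3]{Farre}.

\begin{theorem}[Theorem \ref{thm:separation}]\label{thm:intro_separation}
If $\rho:G\to\G$ is dense and $\rho_0:G\to\G$ is not conjugate to $\rho$, then $\|[\rho^*\vol_3]-[\rho_0^*\vol_3]\|_\infty\ge v_3$.
\end{theorem}

Farre's results on the bounded Borel class of a dense representation into $\PSL_n\bC$ follow in the same way, given the description of that class by Bucher, Burger, and Iozzi \cite{BBI:borel}; see Theorem \ref{thm:borel}.

Here is the argument. Two elements $a,b\in G$ generate the Fibonacci words $b,\ a,\ ab,\ aba,\ abaab,\dots$. The identity and three consecutive words span a tetrahedron. Modulo the commutator of $a$ and $b$, the alternating sum of the first $N$ of these tetrahedra has only four boundary triangles. For one explicit pair of M\"obius transformations all of the tetrahedra are regular and ideal, and for a strongly contracting ping-pong pair all but three of the first $N$ are nearly flat. We choose $a$ and $b$ so that $\rho$ sends them close to the first kind of pair and $\rho_0$ sends them to the second kind, and we let $N\to\infty$.

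Several of these ideas are borrowed. The plan of copying the chains of one fixed Kleinian group into a dense group is Farre's, and testing bounded classes on long chains with short boundary goes back to Yoshida \cite{Yoshida} and Soma \cite{Soma:surfaces}. Our tetrahedra are those of the layered triangulation \cite{FH} of the figure-eight knot complement \cite{Thurston}, lifted to the infinite cyclic cover. Punctured torus bundles were used to study $\Hb3(F_2;\bR)$ combinatorially by Franceschini, Frigerio, Pozzetti, and Sisto \cite{FFPS}. Averaging over a cusp group is a standard use of amenability \cite{Gromov,BBFIPP}. Finding ping-pong elements near prescribed elements of a dense group is the strategy of \cite{BG}, and taking the closure of a graph, as in Lemma \ref{lem:graph}, is a familiar device from superrigidity.

Section \ref{sec:chains} sets up notation and bounds the boundary of our chains. Section \ref{sec:geometry} computes their volume in the two extreme cases. We prove Theorems \ref{thm:farre} and \ref{thm:intro_separation} in Section \ref{sec:volume}, and treat the Borel class in Section \ref{sec:borel}.

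\section{Bounded cohomology and Fibonacci chains}\label{sec:chains}

\subsection{The volume class}\label{sec:background}
For a group $G$, let $\Cb n(G;\bR)$ be the space of bounded functions $G^{n+1}\to\bR$ invariant under diagonal left multiplication, with the supremum norm and the coboundary
\[\delta f(g_0,\dots,g_{n+1})=\sum_i(-1)^if(g_0,\dots,\hat g_i,\dots,g_{n+1}).\]
The cohomology of this complex is $\Hb\bullet(G;\bR)$. The semi-norm of a class is the infimum of the norms of its representatives.

Let $\vol(x_0,\dots,x_3)$ be the signed volume of the geodesic tetrahedron with vertices $x_i\in\bH^3\cup\partial\bH^3$, where $\partial\bH^3=\bC\cup\{\infty\}$. We recall its classical properties \cite{Thurston,Zagier}. It is an alternating cocycle with $|\vol|\le v_3$. It is invariant under $\G$ and changes sign under orientation reversing isometries. The function $z\mapsto\vol(\infty,0,1,z)$ is continuous on $\partial\bH^3$, and equals $v_3$ at $z=e^{i\pi/3}$. By normalizing three vertices, we see that
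\begin{equation}\label{eq:continuity}
\vol:(\partial\bH^3)^4\to\bR\text{ is continuous at every quadruple with at least three distinct entries.}
\end{equation}

For $x\in\bH^3\cup\partial\bH^3$ and $g_i\in\G$, put $\vol_3^x(g_0,\dots,g_3)=\vol(g_0x,\dots,g_3x)$. The usual prism cochain $h_{x,y}(g_0,g_1,g_2)=\sum_{i=0}^2(-1)^i\vol(g_0x,\dots,g_ix,g_iy,\dots,g_2y)$ satisfies
\begin{equation}\label{eq:prism}
\vol_3^y-\vol_3^x=\delta h_{x,y},\qquad \|h_{x,y}\|_\infty\le3v_3 .
\end{equation}
Hence the class $[\rho^*\vol_3]:=[\rho^*\vol_3^x]$ does not depend on $x$, and its semi-norm is at most $v_3$. It vanishes when $\rho$ is geometrically elementary, as one sees by taking $x$ in the invariant point, line, or plane.

\subsection{A telescoping estimate}
Given $a,b\in G$, write $[a,b]=a^{-1}b^{-1}ab$ and define the \emph{Fibonacci words}
\[w_0=b,\qquad w_1=a,\qquad w_{k+1}=w_kw_{k-1}.\]
We will evaluate cochains, by linearity, on the \emph{Fibonacci chains}
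\[Z_N(a,b)=\sum_{k=1}^N(-1)^{k-1}(1,w_{k-1},w_k,w_{k+1}).\]
For $c\in G$, say that a cochain is \emph{$c$-periodic} if its value at $(g_0,\dots,g_n)$ depends only on the cosets $g_i\langle c\rangle$. For example, $\rho^*\vol_3^x$ is $c$-periodic whenever $\rho(c)$ fixes $x$.

\begin{lemma}\label{lem:telescope}
Let $a,b\in G$ and $c=[a,b]$. If $f\in\Cb3(G;\bR)$ is $c$-periodic, then for every $h\in\Cb2(G;\bR)$ and every $N$,
\[f(Z_N(a,b))\le N\|f+\delta h\|_\infty+4\|h\|_\infty .\]
\end{lemma}

\begin{proof}
We first reduce to the case that $h$ is $c$-periodic. Let $h_m(g_0,g_1,g_2)$ be the average of $h(g_0c^{i_0},g_1c^{i_1},g_2c^{i_2})$ over $1\le i_0,i_1,i_2\le m$. The same average in four variables takes $f+\delta h$ to $f+\delta h_m$, so $\|h_m\|_\infty\le\|h\|_\infty$ and $\|f+\delta h_m\|_\infty\le\|f+\delta h\|_\infty$. Replacing one $g_i$ by $g_ic$ changes $h_m$ by at most $2\|h\|_\infty/m$. A pointwise cluster point of $(h_m)$ is therefore $c$-periodic and obeys the same two bounds, and we may replace $h$ by it.

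Now regard $h$ as an invariant function of three points of $G/\langle c\rangle$. Let $p$ be the coset $\langle c\rangle$, and put $p_k=w_kp$. We claim that $w_kw_{k-1}p=w_{k-1}w_kp$ for all $k\ge1$. For $k=1$ this holds because $ab=bac$, and multiplying the identity for $k$ on the left by $w_k$ gives the identity for $k+1$. Consequently
\[w_k(p,p_{k-1},p_{k+1})=(p_k,p_{k+1},p_{k+2}).\]
Put $s_k=h(p_{k-1},p_k,p_{k+1})-h(p,p_{k-1},p_k)$. By invariance of $h$,
\[\delta h(p,p_{k-1},p_k,p_{k+1})=s_k+h(p,p_{k-1},p_{k+1})-h(p,p_k,p_{k+1})=s_k+s_{k+1}.\]
Thus $|\delta h(Z_N(a,b))|=|s_1\pm s_{N+1}|\le4\|h\|_\infty$. Since $(f+\delta h)(Z_N(a,b))\le N\|f+\delta h\|_\infty$, the lemma follows.
\end{proof}

\section{The geometry of Fibonacci chains}\label{sec:geometry}

In this section $a,b\in\G$, and $x\in\partial\bH^3$ is a fixed point of $[a,b]$. Every M\"obius transformation has a fixed point, so there always is one. The number $\vol_3^x(Z_N(a,b))$ is the alternating sum of the volumes of the ideal tetrahedra
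\[T_k=(x,\ w_{k-1}x,\ w_kx,\ w_{k+1}x),\qquad 1\le k\le N.\]

\subsection{Regular tetrahedra}
The maps in the next proof come from the Gieseking manifold, which is double covered by the figure-eight knot complement. We need only the displayed identities, and not even discreteness.

\begin{lemma}\label{lem:regular}
For every $N$ there is a non-empty open set $U_N\subset(\G)^2$ such that
\[\vol_3^x(Z_N(a,b))>Nv_3-1\]
for all $(a,b)\in U_N$ and all fixed points $x\in\partial\bH^3$ of $[a,b]$.
\end{lemma}

\begin{proof}
Let $\zeta=e^{2\pi i/3}$, and set
\[A(z)=1-\frac{\zeta^2}{z-\zeta},\qquad B(z)=\frac1{1-\zeta-z},\qquad J(z)=1+\zeta\bar z .\]
Substituting, and using $1+\zeta+\zeta^2=0$, we find
\begin{align*}
AB(z)&=1+\zeta-\frac1{z-2}, & JB(z)&=AJ(z)=1+\frac{\zeta}{1-\zeta^2-\bar z},\\
BA(z)&=1+\zeta-\frac1{z-2\zeta}, & JA(z)&=ABJ(z)=1+\zeta-\frac{\zeta^2}{\bar z-\zeta^2}.
\end{align*}
By the left column, $[A,B]$ is the translation $z\mapsto z+2\zeta-2$, whose only fixed point is $\infty$.

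Take $(a,b,x)=(A,B,\infty)$. The right column says that $Jw_kJ^{-1}=w_{k+1}$ for $k=0,1$, and the recursion extends this to all $k$. As $J$ fixes $\infty$, we get $T_{k+1}=JT_k$. Now $T_1=(\infty,0,1,e^{i\pi/3})$ and $J$ reverses orientation, so $\vol(T_k)=(-1)^{k-1}v_3$. Therefore
\[\vol_3^\infty(Z_N(A,B))=Nv_3 .\]

Suppose that $(a_j,b_j)\to(A,B)$ and that $[a_j,b_j]$ fixes $x_j\in\partial\bH^3$. Every accumulation point of $(x_j)$ is fixed by $[A,B]$, so $x_j\to\infty$. By \eqref{eq:continuity}, $\vol_3^{x_j}(Z_N(a_j,b_j))\to Nv_3$. Hence any small enough neighborhood of $(A,B)$ serves as $U_N$.
\end{proof}

\subsection{Flat tetrahedra}
Say that a sequence $(g_j)$ in $\G$ \emph{has poles} $g^+,g^-\in\partial\bH^3$ if $g_j\to g^+$ locally uniformly away from $g^-$, and $g_j^{-1}\to g^-$ locally uniformly away from $g^+$. The two poles may coincide. Every unbounded sequence has a subsequence with poles: write $g_j=k_jd_jk_j'$ with $k_j,k_j'\in\mathrm{PSU}(2)$ and $d_j(z)=r_jz$, $r_j\ge1$, and arrange that $k_j$ and $k_j'$ converge and $r_j\to\infty$.

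\begin{lemma}\label{lem:flat}
Suppose that $(a_j)$ and $(b_j)$ have poles $a^\pm$ and $b^\pm$, and that these four points are distinct. Given $N$, for all large $j$ there is a fixed point $y_j\in\partial\bH^3$ of $[a_j,b_j]$ with
\[|\vol_3^{y_j}(Z_N(a_j,b_j))|\le4v_3 .\]
\end{lemma}

\begin{proof}
We suppress the index $j$; all limits are taken as $j\to\infty$. Applying one letter at a time, we see that $a^{-1}b^{-1}ab\to a^-$ uniformly near $a^-$. So each small closed disk about $a^-$ is eventually mapped into itself, and $[a,b]$ has a fixed point $y$ with $y\to a^-$. Note that $bay=aby$. In the same way, for a non-empty positive word $u$ in $a$ and $b$:
\begin{enumerate}[(i)]
\item $u^{-1}y$ tends to $a^-$ or $b^-$, according as $u$ ends with $a$ or $b$;
\item if $u$ ends with $b$, then $uy$ tends to $a^+$ or $b^+$, according as $u$ begins with $a$ or $b$.
\end{enumerate}
The word $w_k$ begins with $a$ if $k\ge1$, ends with $b$ if $k$ is even, and ends with $aba$ if $k\ge3$ is odd.

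Fix $k\ge4$, and form $T_k$ with the base point $y$. Then
\[w_k^{-1}T_k=(w_k^{-1}y,\ w_{k-2}^{-1}y,\ y,\ w_{k-1}y).\]
If $k$ is even, then $w_{k-1}y$ is unchanged when the final letters $ba$ of $w_{k-1}$ are replaced by $ab$. So (i) and (ii) give
\[w_k^{-1}T_k\to(b^-,b^-,a^-,a^+).\]
If $k$ is odd, write $w_k=uba$ and $w_{k-2}=vba$, where $u$ and $v$ are positive words ending with $a$. Then
\[ba\,w_k^{-1}T_k=(u^{-1}y,\ v^{-1}y,\ aby,\ baw_{k-1}y)\to(a^-,a^-,a^+,b^+).\]
Each limit has exactly three distinct entries, so $\vol(T_k)\to0$ by \eqref{eq:continuity}. The remaining tetrahedra $T_1,T_2,T_3$ contribute at most $3v_3$.
\end{proof}

\section{Volume classes of dense representations}\label{sec:volume}

Throughout this section we fix a point $o\in\bH^3$.

\subsection{Maximality of the semi-norm}
Lemmas \ref{lem:telescope} and \ref{lem:regular} already give the first half of Theorem \ref{thm:farre}.

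\begin{theorem}\label{thm:norm}
If $\rho:G\to\G$ is dense, then $\|[\rho^*\vol_3]\|_\infty=v_3$.
\end{theorem}

\begin{proof}
Let $\omega=\rho^*\vol_3^o+\delta h$ be any representative of the class, with $h\in\Cb2(G;\bR)$. We must show that $\|\omega\|_\infty\ge v_3$. Given $N$, use density to choose $a,b\in G$ with $(\rho(a),\rho(b))\in U_N$, and let $x\in\partial\bH^3$ be fixed by $\rho([a,b])$. Then $f=\rho^*\vol_3^x$ is $[a,b]$-periodic. By \eqref{eq:prism}, $\omega=f+\delta h'$ with $\|h'\|_\infty\le\|h\|_\infty+3v_3$. Lemmas \ref{lem:regular} and \ref{lem:telescope} give
\[Nv_3-1<f(Z_N(a,b))\le N\|\omega\|_\infty+4(\|h\|_\infty+3v_3).\]
Divide by $N$ and let $N\to\infty$.
\end{proof}

\subsection{Separating two volume classes}
To bring in a second representation $\rho_0$, we modify $a$ and $b$ by elements that are small for $\rho$ and large for $\rho_0$. The first lemma provides such elements, and the second puts their poles in general position. With Section \ref{sec:borel} in mind, we allow $\rho$ to take values in any Lie group $\cG$.

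\begin{lemma}\label{lem:graph}
Let $\rho:G\to\cG$ be dense, and suppose that $\rho_0:G\to\G$ is not geometrically elementary. Then either
\begin{enumerate}[(a)]
\item $\rho_0=\tau\circ\rho$ for a non-trivial continuous homomorphism $\tau:\cG\to\G$, or
\item there are $g_j\in G$ such that $\rho(g_j)\to1$ and $(\rho_0(g_j))$ is unbounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (b) fails. Then there is an open neighborhood $V$ of $1\in\cG$ such that $\rho_0(\rho^{-1}(V))$ lies in a compact set $Q$. Let $L$ be the closure of $(\rho,\rho_0)(G)$ in $\cG\times\G$, and let $\pi:L\to\cG$ be the first projection. The open sets $\rho(g)V$ cover $\cG$, and $\pi^{-1}(\rho(g)V)\subset\cG\times\rho_0(g)Q$. Hence $\pi$ is proper. Its image is then closed as well as dense, so $\pi$ is onto.

The kernel of $\pi$ is $\{1\}\times K$, where $K$ is a compact group normalized by $\rho_0(G)$. If $K$ were non-trivial, its fixed set in $\bH^3$ would be a point or a line preserved by $\rho_0(G)$. So $K$ is trivial, $\pi$ is a homeomorphism, and $L$ is the graph of a continuous homomorphism $\tau$. It is non-trivial because $\rho_0$ is.
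\end{proof}

\begin{lemma}\label{lem:poles}
In case \textup{(b)} of Lemma \ref{lem:graph}, let $U\subset\cG^2$ be open and non-empty. Then there are $a_j,b_j\in G$ with $(\rho(a_j),\rho(b_j))\in U$ such that the sequences $(\rho_0(a_j))$ and $(\rho_0(b_j))$ have four distinct poles.
\end{lemma}

\begin{proof}
The identity component of a proper complex algebraic subgroup of $\G$ has dimension at most two, so it is solvable. Such a subgroup is therefore finite or preserves a set of one or two ideal points, and in either case it is geometrically elementary. It follows that $\rho_0(G)$ is Zariski dense.

Pass to a subsequence so that $(\rho_0(g_j))$ has poles $g^\pm$. Choose $a,b\in G$ with $(\rho(a),\rho(b))\in U$. After multiplying them by $g_j$ for one large $j$, we may assume that $\rho_0(a)\ne1$ and $\rho_0(b)\ne1$. For $s,t\in G$, put
\[a_j=a\,sg_js^{-1},\qquad b_j=b\,tg_jt^{-1}.\]
Then $(\rho(a_j),\rho(b_j))\in U$ for all large $j$. With $S=\rho_0(s)$ and $T=\rho_0(t)$, the poles of $(\rho_0(a_j))$ and $(\rho_0(b_j))$ are
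\[\rho_0(a)Sg^+,\quad Sg^-,\qquad\rho_0(b)Tg^+,\quad Tg^-.\]
No two of these agree for all $(S,T)\in(\G)^2$, because $\G$ is $2$-transitive on $\partial\bH^3$ and $\rho_0(a),\rho_0(b)\ne1$. So each coincidence defines a proper subvariety of the irreducible variety $(\G)^2$. By Zariski density we can choose $s$ and $t$ to avoid all six.
\end{proof}

\begin{theorem}\label{thm:separation}
If $\rho:G\to\G$ is dense and $\rho_0:G\to\G$ is not conjugate to $\rho$ in $\G$, then
\[\|[\rho^*\vol_3]-[\rho_0^*\vol_3]\|_\infty\ge v_3 .\]
\end{theorem}

\begin{proof}
If $\rho_0$ is geometrically elementary, then its volume class vanishes and Theorem \ref{thm:norm} applies. Otherwise we use Lemma \ref{lem:graph}. In case (a), $\tau$ is an automorphism of the simple Lie group $\G$, and so is conjugation by an isometry of $\bH^3$. By hypothesis this isometry reverses orientation. Then $[\rho_0^*\vol_3]=-[\rho^*\vol_3]$, and the distance is $2v_3$ by Theorem \ref{thm:norm}.

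In case (b), let $\omega=\rho^*\vol_3^o-\rho_0^*\vol_3^o+\delta h$ be any representative of the difference. Given $N$, apply Lemma \ref{lem:poles} to $U_N$, and let $(a,b)=(a_j,b_j)$ for a large $j$. By Lemmas \ref{lem:regular} and \ref{lem:flat}, there are fixed points $x$ of $\rho([a,b])$ and $y$ of $\rho_0([a,b])$ with
\[\rho^*\vol_3^x(Z_N(a,b))>Nv_3-1,\qquad|\rho_0^*\vol_3^y(Z_N(a,b))|\le4v_3 .\]
The cochain $f=\rho^*\vol_3^x-\rho_0^*\vol_3^y$ is $[a,b]$-periodic. By \eqref{eq:prism}, $\omega=f+\delta h'$ with $\|h'\|_\infty\le\|h\|_\infty+6v_3$. Lemma \ref{lem:telescope} gives
\[Nv_3-1-4v_3<f(Z_N(a,b))\le N\|\omega\|_\infty+4(\|h\|_\infty+6v_3).\]
Dividing by $N$ and letting $N\to\infty$, we obtain $\|\omega\|_\infty\ge v_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:farre}]
The first assertion is Theorem \ref{thm:norm}. In the second, $\rho(H)$ is dense and $\rho_0(H)$ is not, so $\rho_0$ is not conjugate to $\rho$ and Theorem \ref{thm:separation} applies. Equality holds when $\rho_0$ is the trivial representation, so the bound is sharp.
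\end{proof}

\section{Borel classes of dense representations}\label{sec:borel}

Let $\mathscr F$ be the compact manifold of complete flags in $\bC^n$, let $\iota_n:\G\to\PSL_n\bC$ be the irreducible representation, and let $\hat\iota_n:\partial\bH^3\to\mathscr F$ be the $\iota_n$-equivariant Veronese embedding. Put $\kappa_n=n(n^2-1)/6$. The bounded Borel class $\beta_n$ is defined by a bounded invariant cocycle $\cB_n:\mathscr F^4\to\bR$, due to Goncharov \cite{Goncharov} on generic quadruples and extended to all quadruples by Bucher, Burger, and Iozzi. For any representation $\rho:G\to\PSL_n\bC$ and any flag $x$, the class $\rho^*\beta_n$ is represented by the pullback of $\cB_n^x(g_0,\dots,g_3)=\cB_n(g_0x,\dots,g_3x)$.

We use three facts from \cite[Theorem 2, Section 3, and Proposition 21]{BBI:borel}.
\begin{enumerate}[(1)]
\item $\|\beta_n\|_\infty=\kappa_nv_3$.
\item $\cB_n(\hat\iota_n(x_0),\dots,\hat\iota_n(x_3))=\kappa_n\vol(x_0,\dots,x_3)$ for all $x_0,\dots,x_3\in\partial\bH^3$.
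\item On the open set of quadruples in general position, $\cB_n$ is a finite sum of volumes of continuously varying ideal tetrahedra with distinct vertices, and so is continuous. This set contains the image under $\hat\iota_n$ of any four distinct points.
\end{enumerate}

\begin{theorem}\label{thm:borel}
Let $n\ge2$ and let $\rho:G\to\PSL_n\bC$ be dense. Then $\|\rho^*\beta_n\|_\infty=\kappa_nv_3$. Let $\rho_0:G\to\G$ be any representation; if $n=2$, assume that it is not conjugate to $\rho$ in $\Isom(\bH^3)$. Then for every $\lambda\in\bR$,
\[\|\rho^*\beta_n-\lambda[\rho_0^*\vol_3]\|_\infty\ge\kappa_nv_3 .\]
\end{theorem}

By (2) we have $(\iota_k\circ\rho_0)^*\beta_k=\kappa_k[\rho_0^*\vol_3]$, so this contains \cite[Corollary 1.3]{Farre}.

\begin{proof}
With $A$ and $B$ as in Lemma \ref{lem:regular}, the unipotent element $\iota_n([A,B])$ has a single Jordan block. Its only fixed flag is therefore $\hat\iota_n(\infty)$. By (2) and (3), the last paragraph of the proof of that lemma gives an open neighborhood $U_N'$ of $(\iota_n(A),\iota_n(B))$ such that
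\[\cB_n^x(Z_N(a,b))>N\kappa_nv_3-1\]
whenever $(a,b)\in U_N'$ and $x$ is a flag fixed by $[a,b]$. Every element of $\PSL_n\bC$ fixes some flag.

If $\rho_0$ is geometrically elementary, we may assume that $\lambda=0$. Fix a flag $o'$, and let $\omega=\rho^*\cB_n^{o'}-\lambda\rho_0^*\vol_3^o+\delta h$ be any representative of the class in question. Given $N$, we claim that there are $a,b\in G$ with $(\rho(a),\rho(b))\in U_N'$, and a fixed point $y$ of $\rho_0([a,b])$, such that
\[|\lambda\rho_0^*\vol_3^y(Z_N(a,b))|\le4|\lambda|v_3 .\]
If $\lambda=0$, this is just density. Otherwise Lemma \ref{lem:graph} applies. Its case (a) is excluded by hypothesis when $n=2$, and when $n\ge3$ because $\PSL_n\bC$ is simple and of larger dimension than $\G$. The claim then follows from Lemmas \ref{lem:poles} and \ref{lem:flat}.

Let $x$ be a flag fixed by $\rho([a,b])$, and apply Lemma \ref{lem:telescope} to $f=\rho^*\cB_n^x-\lambda\rho_0^*\vol_3^y$. The prism formula \eqref{eq:prism} holds for $\cB_n$ with the bound $3\|\cB_n\|_\infty$, so
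\[N\kappa_nv_3-1-4|\lambda|v_3<N\|\omega\|_\infty+4\bigl(\|h\|_\infty+3\|\cB_n\|_\infty+3|\lambda|v_3\bigr).\]
Letting $N\to\infty$ gives $\|\omega\|_\infty\ge\kappa_nv_3$. The first assertion follows from (1) and the case of trivial $\rho_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol} I. Agol, \emph{Tameness of hyperbolic 3-manifolds}, arXiv:math/0405568.

\bibitem{BG} E. Breuillard and T. Gelander, \emph{On dense free subgroups of Lie groups}, J. Algebra \textbf{261} (2003), 448--467.

\bibitem{BBFIPP} M. Bucher, M. Burger, R. Frigerio, A. Iozzi, C. Pagliantini, and M. B. Pozzetti, \emph{Isometric embeddings in bounded cohomology}, J. Topol. Anal. \textbf{6} (2014), 1--25.

\bibitem{BBI:borel} M. Bucher, M. Burger, and A. Iozzi, \emph{The bounded Borel class and 3-manifold groups}, Duke Math. J. \textbf{167} (2018), 3129--3169.

\bibitem{CG} D. Calegari and D. Gabai, \emph{Shrinkwrapping and the taming of hyperbolic 3-manifolds}, J. Amer. Math. Soc. \textbf{19} (2006), 385--446.

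\bibitem{Canary} R. D. Canary, \emph{A covering theorem for hyperbolic 3-manifolds and its applications}, Topology \textbf{35} (1996), 751--778.

\bibitem{Farre} J. Farre, \emph{Borel and volume classes for dense representations of discrete groups}, Int. Math. Res. Not. IMRN (2022); arXiv:1811.12761.

\bibitem{FH} W. Floyd and A. Hatcher, \emph{Incompressible surfaces in punctured-torus bundles}, Topology Appl. \textbf{13} (1982), 263--282.

\bibitem{FFPS} F. Franceschini, R. Frigerio, M. B. Pozzetti, and A. Sisto, \emph{The zero norm subspace of bounded cohomology of acylindrically hyperbolic groups}, Comment. Math. Helv. \textbf{94} (2019); arXiv:1703.03752.

\bibitem{Goncharov} A. B. Goncharov, \emph{Explicit construction of characteristic classes}, I. M. Gelfand Seminar, Adv. Soviet Math., vol. 16, Amer. Math. Soc., 1993, pp. 169--210.

\bibitem{Gromov} M. Gromov, \emph{Volume and bounded cohomology}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{56} (1982), 5--99.

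\bibitem{MZ} N. Monod and Z. Zhou, \emph{Johnson's dimension problem, bounded cohomology of free groups, and a convex splitting}, arXiv:2612.34396.

\bibitem{NS} Y. Nakano and T. Soma, \emph{Bounded cohomology and optimal separating constant for representations}, arXiv:2609.06937.

\bibitem{Soma:surfaces} T. Soma, \emph{Bounded cohomology of closed surfaces}, Topology \textbf{36} (1997), 1221--1246.

\bibitem{Soma:tame} T. Soma, \emph{Bounded cohomology and topologically tame Kleinian groups}, Duke Math. J. \textbf{88} (1997), 357--370.

\bibitem{Thurston} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

\bibitem{Yoshida} T. Yoshida, \emph{On 3-dimensional bounded cohomology of surfaces}, Homotopy theory and related topics (Kyoto, 1984), Adv. Stud. Pure Math., vol. 9, North-Holland, 1987, pp. 173--176.

\bibitem{Zagier} D. Zagier, \emph{The dilogarithm function}, Frontiers in number theory, physics, and geometry II, Springer, 2007, pp. 3--65.

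\end{thebibliography}

\end{document}
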